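\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumerate}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{property}{Property}
\newtheorem{example}{Example}

\newcommand{\EFX}{\mathsf{EFX}}
\newcommand{\EFO}{\mathsf{EF1}}
\newcommand{\EFkX}{\mathsf{EFkX}}
\newcommand{\EFXX}{\mathsf{EF2X}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\lexlarger}{\succ_{\mathsf{lex}}}
\newcommand{\etal}{\textit{et al.}}
\newtcolorbox{rulebox}[1]{colback=blue!5,coltitle=blue!50!black,colframe=blue!25,title=\textbf{#1}}

\begin{document}
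\title{An $\mathsf{EF}(4n-6)\mathsf{X}$ Allocation Protocol for Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fair division of $m$ indivisible goods among $n\ge 2$ agents. An allocation is $\EFkX$ if no agent prefers another agent's bundle once any $k$ goods are deleted from it. Akrami, Rezvan and Seddighin introduced this relaxation of $\EFX$ and proved that $k=2$ is achievable for restricted additive valuations. For general additive valuations, the exact guarantees in the literature stop at four agents.

Our main result is that every instance with additive valuations, or more generally with monotone cancelable valuations, has a complete $\EFkX$ allocation with $k=4n-6$, however large $m$ is. The guarantee is exact, and no good is discarded. The algorithm leaves the goods that an agent does not need inside her bundle, and controls the cardinality of the smallest envied subset of every bundle.

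The same algorithm gives $k=11d+1$ for any number of agents if each good is relevant to at most $d$ of them. For additive valuations, both bounds can be attained together with at least half of the optimal Nash welfare.
\end{abstract}

\section{Introduction}\label{intro}

The theory of fair division asks how a resource should be shared by agents who value its parts differently. Its classical questions concern a divisible cake \cite{steinhaus}. Much of the recent work concerns a set $M$ of $m$ indivisible goods, which must be partitioned into bundles $X_1,\ldots,X_n$, one for each of $n$ agents. Agent $i$ evaluates bundles by a valuation function $v_i$.

The standard fairness requirement is envy-freeness \cite{foley}, which asks that $v_i(X_i)\ge v_i(X_j)$ for all $i$ and $j$. It cannot always be met when goods are indivisible, so one tolerates envy that disappears when a few goods are deleted. An allocation is
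\begin{itemize}
\item $\EFO$ \cite{lipton,budish} if any envy towards a bundle disappears after deleting \emph{some} good from it;
\item $\EFX$ \cite{ckmpsw} if it disappears after deleting \emph{any} good, including a good of value zero;
\item $\EFkX$ \cite{ars} if it disappears after deleting \emph{any} $k$ goods.
\end{itemize}
For additive valuations, $\EFO$ bounds the envy by the most valuable good of the envied bundle, whereas $\EFkX$ bounds it by the $k$ least valuable goods. The second bound can be far smaller. In particular, an agent may not envy a bundle at all if it contains $k$ goods that are worthless to her.

$\EFO$ allocations exist for all monotone valuations \cite{lipton}. $\EFX$ allocations exist for two agents \cite{pr} and for three additive agents \cite{cgm}, but they need not exist for submodular valuations \cite{neednot}. The additive case is open for $n\ge4$. Akrami, Rezvan and Seddighin \cite{ars} proposed $\EFkX$ as a way to approach this problem, and they found complete $\EFXX$ allocations for restricted additive valuations. Ashuri, Gkatzelis and Sgouritsa \cite{ags} later obtained $\EFXX$ for four agents with cancelable valuations.

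This paper proves an exact $\EFkX$ guarantee for all additive valuations and every number of agents. Section~\ref{general} describes the obstacle to such a guarantee, and Section~\ref{contribution} describes our results and methods.

\subsection{General Additive Valuations}\label{general}

In a restricted additive instance, all agents who want a good agree on its value. The algorithm of \cite{ars} depends on this agreement. If a bundle without wasted goods is cut down to a subset that some agent envies, then its owner values that subset at least as much as the envious agent does. For general additive valuations, the subset may be worthless to the owner.

A natural alternative is to start from a partial $\EFX$ allocation with fewer than $n$ unallocated goods \cite{ckms} and then hand these goods out. This can fail for every $k$, even when only one good is left over.

\begin{example}\label{ex}
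Two agents share an additive valuation. There are two goods of value $2$, one good $g$ of value $1$, and $2k$ goods of value $\delta<1/k$. Give each agent one good of value $2$ and $k$ goods of value $\delta$. This partial allocation is envy-free. If $g$ is added to either bundle, that bundle is still worth $3>2+k\delta$ after its $k$ smallest goods are deleted. So neither completion is $\EFkX$.
\end{example}

The difficulty is that the deleted goods need not be the ones that were added last. To give a good to a bundle safely, we must know that it does not form a small envied set together with part of that bundle.

\subsection{Our Contribution}\label{contribution}

Our main result, Theorem~\ref{main}, states that \emph{every instance with $n\ge2$ agents and monotone cancelable valuations has a complete $\EFkX$ allocation with $k=4n-6$}. Cancelable valuations include additive, budget-additive and unit-demand valuations \cite{bcff}. Thus for each fixed number of agents, a constant $k$ suffices. We are not aware of a result in the literature that bounds $k$ independently of $m$ for five or more additive agents.

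The proof is an algorithm with three updating rules. It rests on the following ideas.

\paragraph{Cores and spare goods.} All goods stay allocated throughout the algorithm. Every bundle is divided into a \emph{core} and a set of \emph{spare} goods, and an agent measures envy against her core alone. Spare goods can therefore be moved without lowering anyone's standard of comparison. When a bundle changes hands, the goods that its new owner does not need stay in it as spare goods. They are not collected in a common pool.

\paragraph{The gap.} The \emph{gap} of a bundle is the size of its core minus the size of its smallest envied subset. We keep every gap below $n-1$. Since the envied subset may contain spare goods, this excludes the situation of Example~\ref{ex}. It then suffices to reach a state in which every envied bundle has $O(n)$ spare goods.

\paragraph{Release.} A bundle with many spare goods can supply the goods needed to rotate bundles along a cycle of agents. The trouble is that the supplying bundle may itself lie on the cycle. We then have to choose its new owner before knowing which of its goods the cycle will use. We distinguish two cases. If some $n-1$ spare goods can be set aside while the smallest envied subset grows only a little, then the unused goods can safely be put back. Otherwise, the owner adds her best spare good to her core. This lets us move other spare goods out of her bundle without involving her in any cycle. Their departure enlarges the smallest envied subset by enough to pay for the growth of her core.

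\medskip
The number of agents enters the argument only through the number of spare goods needed to close a cycle. In Section~\ref{few} we bound this number in other ways. We obtain $k=4t-2$ when there are $t$ distinct valuations, and $k=11d+1$ when every good is relevant to at most $d$ agents. Neither bound depends on $n$ or $m$.

Finally, Section~\ref{efficiency} turns to efficiency. For additive valuations, each of our bounds is attained by a complete allocation whose Nash welfare is at least half of the optimum.

These results leave open whether an absolute constant $k$, and in particular $k=2$, suffices for all additive instances. The bound $4n-6$ constrains only bundles with more than $4n-6$ goods, and we do not claim that our allocations are $\EFO$. For additive valuations, the algorithm behind Theorem~\ref{main} runs in pseudo-polynomial time.

\section{Related Work}

Besides the cases mentioned above, complete $\EFX$ allocations exist for identical valuations \cite{pr} and for three types of additive agents \cite{threetypes}. They also exist on graphs \cite{cfks}, on multigraphs with additive valuations \cite{multigraphs}, and on hypergraphs of girth at least four \cite{lss}. In these models a good is an edge and is relevant only to the agents it contains. Work on relaxations of $\EFX$ follows three directions.
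\begin{itemize}
\item \textbf{Multiplicative approximation.} For additive valuations, the factor $1/2$ of Plaut and Roughgarden \cite{pr} was improved to $0.618$ \cite{amn} and recently to $1/\sqrt2$ \cite{hv}.

\item \textbf{Deleting more goods.} $\EFXX$ allocations are known for restricted additive valuations \cite{ars}, for instances in which any two agents share at most one relevant good \cite{kss}, and for four cancelable agents \cite{ags}. Kakatelis \etal~\cite{klss} study relaxations of $\EFX$ on hypergraphs. The closest result for unrestricted additive instances is due to Filos-Ratsikas, Kalantzis and Wang \cite{fkw}, who compute $\frac{k+1}{k+2}$-approximate $\EFkX$ allocations for every $k\ge2$. Their factor is below one for every $k$, while our guarantee is exact.

\item \textbf{Leaving goods unallocated.} Caragiannis, Gravin and Huang \cite{cgh} found partial $\EFX$ allocations with half of the optimal Nash welfare. Chaudhury \etal~\cite{ckms} showed that it suffices to leave $n-1$ goods unallocated, and this was lowered to $n-2$ \cite{bcff,mahara}. For approximate $\EFX$, sublinear bounds follow from the rainbow cycle number \cite{rainbow}, which Sivashankar \cite{siv} proved to be linear.
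\end{itemize}

We use several ideas from these papers. Giving a set to the agent who envies its smallest subset, and rotating bundles along a cycle with a different extra good on each edge, are due to Chaudhury \etal~\cite{ckms}. The champion-graph comes from \cite{cgm}. From \cite{ars} we borrow the term ``configuration'', with a different meaning, and the use of bundle sizes in the potential. Section~\ref{few} adapts the reduction of \cite{rainbow}, and Section~\ref{efficiency} starts from the market equilibria of Barman, Krishnamurthy and Vaish \cite{bkv}. The new ingredients are the gap invariant and the release process that maintains it.

\section{Preliminaries}\label{prelim}

Let $N=\{1,\ldots,n\}$ be the set of agents, where $n\ge2$, and let $M$ be the set of $m$ goods. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$. Every valuation $v_i:2^M\to\mathbb R_{\ge0}$ is monotone and satisfies $v_i(\emptyset)=0$. It is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$. An allocation $X=\langle X_1,\ldots,X_n\rangle$ consists of disjoint bundles, and it is \emph{complete} if their union is $M$.

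\begin{definition}[\cite{ars}]
An allocation $X$ is $\EFkX$ if $v_i(X_i)\ge v_i(X_j\setminus D)$ for all $i\ne j$ and all $D\subseteq X_j$ with $|D|=\min(k,|X_j|)$.
\end{definition}

An $\EFkX$ allocation keeps this property when $k$ is increased.

\begin{definition}[\cite{bcff}]\label{cancelable}
A valuation $v$ is \emph{cancelable} if for all $S,T\subseteq M$ and all $g\notin S\cup T$,
\[
v(S+g)>v(T+g)\quad\Longrightarrow\quad v(S)>v(T).
\]
\end{definition}

From now on, all valuations are assumed to be cancelable. We use this assumption only in Lemma~\ref{release-defined}.

\subsection{Configurations}

A \emph{configuration} is a pair $\sigma=(X,C)$, where $X$ is a complete allocation and $C_i\subseteq X_i$ for each agent $i$. We call $C_i$ the \emph{core} of $i$ and the goods of $X_i\setminus C_i$ her \emph{spare goods}.

Agent $i$ \emph{envies} a set $Z$ in $\sigma$ if $v_i(Z)>v_i(C_i)$. A set is \emph{envied} if some agent envies it. This agent may be the owner of the set. The empty set is never envied, and a superset of an envied set is envied. For $S\subseteq M$ and $i\in N$, define
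\[
\mu_\sigma(S)=\min\{\,|Z| : Z\subseteq S \text{ and $Z$ is envied in }\sigma\,\},
\qquad
\gap_\sigma(i)=|C_i|-\mu_\sigma(X_i).
\]
If $S$ is not envied, then $\mu_\sigma(S)=+\infty$. Accordingly, $\gap_\sigma(i)=-\infty$ if $X_i$ is not envied.

\begin{observation}\label{mono}
Let $\sigma=(X,C)$ and $\sigma'=(X',C')$ satisfy $v_i(C'_i)\ge v_i(C_i)$ for all $i$. Then $\mu_{\sigma'}(S')\ge\mu_\sigma(S)$ whenever $S'\subseteq S$.
\end{observation}
\begin{proof}
A subset of $S'$ that is envied in $\sigma'$ is a subset of $S$ that is envied in $\sigma$.
\end{proof}

Our algorithm has an integer parameter $r\ge1$. For the main theorem we take $r=n-1$. The first property below holds after every update, and the second holds at termination.

\begin{property}[Admissibility]\label{admissible}
A configuration $\sigma$ is \emph{admissible} if $\gap_\sigma(i)\le r-1$ for every agent $i$.
\end{property}

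\begin{property}[Lightness]\label{light}
A configuration is \emph{light} if every envied bundle has at most $3r-2$ spare goods.
\end{property}

\begin{lemma}\label{terminal}
If $\sigma=(X,C)$ is admissible and light, then $X$ is $\EFkX$ for $k=4r-2$.
\end{lemma}
\begin{proof}
Let $Z$ be obtained from a bundle $X_j$ by deleting $\min(k,|X_j|)$ goods. We claim that $Z$ is not envied. This is clear if $Z$ is empty or $X_j$ is not envied. Otherwise,
\begin{align*}
|Z|&=|C_j|+|X_j\setminus C_j|-(4r-2)\\
&\le\big(\mu_\sigma(X_j)+r-1\big)+(3r-2)-(4r-2) &&\text{Properties \ref{admissible} and \ref{light}}\\
&=\mu_\sigma(X_j)-1,
\end{align*}
and the claim follows from the definition of $\mu_\sigma$. Hence $v_i(Z)\le v_i(C_i)\le v_i(X_i)$ for every $i$.
\end{proof}

We next define champions. Among the agents who have a given valuation, the \emph{leader} is the one whose core has the least value, with ties broken by index. If an agent envies a set, then so does the leader with the same valuation.

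\begin{definition}[Champion]
For each envied set $S$, fix an envied subset $Z\subseteq S$ of size $\mu_\sigma(S)$ and a leader $i$ who envies $Z$. We call $i$ the \emph{champion} of $S$ and $Z$ the \emph{witness} of $S$.
\end{definition}

\begin{definition}[Champion-graph]
Let $F$ be a set of $r$ spare goods of an agent $j$. The \emph{champion-graph} $H_\sigma(j,F)$ is a directed multigraph on $N$, possibly with loops, with the following edges.
\begin{itemize}
\item \emph{Regular edges.} For each $\ell\ne j$ such that $X_\ell$ is envied, there is an edge from the champion of $X_\ell$ to $\ell$. If $X_j\setminus F$ is envied, there is an edge from its champion to $j$.
\item \emph{Labeled edges.} For each $\ell\ne j$ and $f\in F$ such that $\mu_\sigma(X_\ell+f)<\mu_\sigma(X_\ell)$, there is an edge with label $f$ from the champion of $X_\ell+f$ to $\ell$.
\end{itemize}
The \emph{witness} of an edge is the witness of the set $X_\ell$, $X_j\setminus F$ or $X_\ell+f$ that defines it. A \emph{champion cycle} is a simple directed cycle, possibly a loop, on which no label appears twice.
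\end{definition}

\begin{observation}\label{contains}
If an edge $i\to\ell$ has label $f$ and witness $Z$, then $f\in Z$ and $v_i(Z)>v_i(Z-f)$.
\end{observation}
\begin{proof}
The set $Z$ is envied and $|Z|<\mu_\sigma(X_\ell)$, so $Z\not\subseteq X_\ell$. Hence $f\in Z$. The set $Z-f\subseteq X_\ell$ is too small to be envied, so $v_i(Z-f)\le v_i(C_i)<v_i(Z)$.
\end{proof}

\begin{definition}\label{sufficient}
A nonempty subgraph $H$ of $H_\sigma(j,F)$ is \emph{saturated} if each of its vertices has in $H$ either an incoming regular edge or, for every $f\in F$, an incoming edge with label $f$. The parameter $r$ is \emph{sufficient} for an instance if, for all $\sigma$, $j$ and $F$, every saturated subgraph of $H_\sigma(j,F)$ contains a champion cycle.
\end{definition}

\begin{lemma}\label{n-1}
The parameter $r=n-1$ is sufficient for every instance.
\end{lemma}
\begin{proof}
Let $H$ be saturated. No labeled edge enters $j$, so if $j$ belongs to $H$, then she has an incoming regular edge in $H$. Thus at most $n-1$ vertices of $H$ lack an incoming regular edge. Assign distinct goods of $F$ to these vertices, and select for each of them the incoming edge with the assigned label. Select the incoming regular edge of every other vertex. Following the selected edges backwards, we eventually close a cycle, and its labels are distinct.
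\end{proof}

\section{Rotation and Release}\label{processes}

The updating rules use two auxiliary processes. In this section and the next, $r$ is any sufficient parameter.

\paragraph{Rotation.} Let $K$ be a champion cycle of $H_\sigma(j,F)$. To \emph{rotate along $K$}, we perform two steps.
\begin{enumerate}
\item For every edge $i\to\ell$ of $K$ that has a label $f$, move $f$ from the bundle of $j$ to the bundle of $\ell$.
\item Simultaneously for all edges $i\to\ell$ of $K$, give agent $i$ the bundle now held by $\ell$, and make the witness of this edge her core.
\end{enumerate}
Agents outside $K$ keep their cores. The first step is possible because the labels are distinct. It removes only goods of $F$ from $X_j$, so both $C_j$ and $X_j\setminus F$ stay in that bundle. Every core therefore lies in its owner's bundle, and the result is a configuration.

\begin{lemma}\label{rotation}
Let $\sigma'=(X',C')$ result from rotating along a champion cycle $K$ of $H_\sigma(j,F)$.
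\begin{enumerate}[(i)]
\item If $i$ is on $K$, then $v_i(C'_i)>v_i(C_i)$. Otherwise, $C'_i=C_i$.
\item If $i$ is not on $K$, then $\gap_{\sigma'}(i)\le\gap_\sigma(i)$.
\item If $i\to\ell$ is an edge of $K$ and $\ell\ne j$, then $\gap_{\sigma'}(i)\le0$.
\item If $i\to j$ is an edge of $K$, then $\gap_{\sigma'}(i)\le\mu_\sigma(X_j\setminus F)-\mu_\sigma(X_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tail of an edge envies its witness, which gives (i). In particular, Observation~\ref{mono} applies to $\sigma$ and $\sigma'$.

For (ii), we have $C'_i=C_i$ and $X'_i\subseteq X_i$, so $\mu_{\sigma'}(X'_i)\ge\mu_\sigma(X_i)$. For (iii), the bundle $X'_i$ is exactly the set that defines the edge, so $|C'_i|=\mu_\sigma(X'_i)\le\mu_{\sigma'}(X'_i)$. For (iv), we have $|C'_i|=\mu_\sigma(X_j\setminus F)$. Also $X'_i\subseteq X_j$, so $\mu_{\sigma'}(X'_i)\ge\mu_\sigma(X_j)$.
\end{proof}

\paragraph{Release.} The second process moves goods out of the bundle of a given agent $j$ while she keeps the rest of it. The price is that her core grows by one good. Algorithm~\ref{alg-release} gives the details. Note that the test in Line~\ref{test} compares the configuration after the core has grown with the configuration before.

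\begin{algorithm}[ht]
\caption{Release}\label{alg-release}
Input: a configuration $\sigma=(X,C)$ and an agent $j$ with at least $r+1$ spare goods

Output: a configuration $\sigma'$
\begin{algorithmic}[1]
\State Choose $f^*\in X_j\setminus C_j$ that maximizes $v_j(C_j+f^*)$
\State Let $\sigma^+$ be obtained from $\sigma$ by adding $f^*$ to the core of $j$
\State Let $F$ be any set of $r$ spare goods of $j$ in $\sigma^+$
\If{there are $\ell\ne j$ and $f\in F$ with $\mu_{\sigma^+}(X_\ell+f)\ge\mu_\sigma(X_\ell)$}\label{test}
\State Obtain $\sigma'$ from $\sigma^+$ by moving $f$ to $X_\ell$ as a spare good\label{park}
\Else
\State Let $K$ be a champion cycle of $H_{\sigma^+}(j,F)$ that avoids $j$ and has only labeled edges\label{findcycle}
\State Obtain $\sigma'$ from $\sigma^+$ by rotating along $K$\label{rotate}
\EndIf
\State Return $\sigma'$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{release-defined}
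If the test in Line~\ref{test} fails, then the cycle required in Line~\ref{findcycle} exists.
\end{lemma}
\begin{proof}
Fix $\ell\ne j$ and $f\in F$. The failure of the test and Observation~\ref{mono} give
\begin{equation}\label{drop}
\mu_{\sigma^+}(X_\ell+f)<\mu_\sigma(X_\ell)\le\mu_{\sigma^+}(X_\ell).
\end{equation}
Hence $H_{\sigma^+}(j,F)$ has an edge into $\ell$ with label $f$. Let $Z$ be its witness. By Observation~\ref{contains}, $f\in Z$, and by \eqref{drop}, $|Z|<\mu_\sigma(X_\ell)$.

Suppose that the tail of this edge is $j$. Then
\begin{align*}
v_j(Z)&>v_j(C_j+f^*) &&\text{$j$ envies $Z$ in $\sigma^+$}\\
&\ge v_j(C_j+f). &&\text{choice of $f^*$}
\end{align*}
The good $f$ lies in neither $Z-f$ nor $C_j$, so cancelability gives $v_j(Z-f)>v_j(C_j)$. Thus $Z-f$ is a subset of $X_\ell$ that is envied in $\sigma$ and has fewer than $\mu_\sigma(X_\ell)$ goods. This is a contradiction.

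Consequently, every vertex of $N\setminus\{j\}$ has, for every $f\in F$, an incoming edge with label $f$ whose tail is in $N\setminus\{j\}$. These edges form a saturated subgraph. Since $r$ is sufficient, this subgraph contains a champion cycle.
\end{proof}

\begin{lemma}\label{release}
The output $\sigma'=(X',C')$ of Algorithm~\ref{alg-release} has the following properties.
\begin{enumerate}[(i)]
\item $C'_j=C_j+f^*$, and $X'_j$ is obtained from $X_j$ by removing at least one spare good.
\item No core value decreases. Moreover, either some core value strictly increases, or $C'_i=C_i$ for all $i\ne j$.
\item For every $i\ne j$, $\gap_{\sigma'}(i)\le\max\{\gap_\sigma(i),0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing from $\sigma$ to $\sigma^+$ changes only the core of $j$ and does not lower its value. By Observation~\ref{mono}, it does not increase the gap of any agent $i\ne j$.

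Suppose that Line~\ref{park} is executed. Then $\sigma'$ and $\sigma^+$ have the same cores, and (i) and (ii) are immediate. For the agent $\ell$ who receives $f$, the test gives
\[
\gap_{\sigma'}(\ell)=|C_\ell|-\mu_{\sigma^+}(X_\ell+f)\le|C_\ell|-\mu_\sigma(X_\ell)=\gap_\sigma(\ell).
\]
The bundles of all agents other than $j$ and $\ell$ are unchanged, so (iii) holds.

Suppose instead that Line~\ref{rotate} is executed. The cycle avoids $j$ and has at least one label, which gives (i). Part (ii) follows from Lemma~\ref{rotation}(i), and part (iii) follows from Lemma~\ref{rotation}(ii) and (iii).
\end{proof}

\section{An $\EFkX$ Allocation Algorithm}\label{algorithm}

Algorithm~\ref{alg-main} starts from an admissible configuration and applies Rules $\U_0$, $\U_1$ and $\U_2$ for as long as it can. Any complete allocation with empty cores is an admissible starting point. We measure progress by the potential
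\[
\Phi(\sigma)=\bigg[\ \sum_{i\in N}v_i(C_i),\ \ \sum_{i\in N}|C_i|,\ \ \sum_{i:\ X_i\text{ is not envied}}|X_i|\ \bigg],
\]
which is compared lexicographically. We call an update from $\sigma=(X,C)$ to $\sigma'=(X',C')$ \emph{valid} if
\begin{itemize}
\item $\sigma'$ is admissible,
\item $v_i(C'_i)\ge v_i(C_i)$ for every agent $i$, and
\item $\Phi(\sigma')\lexlarger\Phi(\sigma)$.
\end{itemize}
We describe the rules in turn and prove that each gives a valid update.

\begin{algorithm}[ht]
\caption{Complete $\EFkX$ allocation}\label{alg-main}
Input: an instance, a sufficient parameter $r$, and an admissible configuration $(X,C)$

Output: a complete allocation $X$
\begin{algorithmic}[1]
\While{one of $\U_0$, $\U_1$, $\U_2$ is applicable}
\State Update $(X,C)$ by the first applicable rule
\EndWhile
\State Return $X$
\end{algorithmic}
\end{algorithm}

\subsubsection*{Rule $\U_0$}

The first rule moves a spare good from an envied bundle to a place where it causes no envy.

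\begin{rulebox}{Rule $\U_0$}
Preconditions:
\begin{itemize}
\item $\sigma$ is admissible.
\item There are agents $j\ne\ell$ and a spare good $f$ of $j$ such that $X_j$ is envied and $X_\ell+f$ is not.
\end{itemize}
\hrulefill

Process: move $f$ from $X_j$ to $X_\ell$, leaving all cores unchanged.

\hrulefill

Guarantee: the update is valid.
\end{rulebox}

\begin{lemma}\label{u0}
Rule $\U_0$ gives a valid update.
\end{lemma}
\begin{proof}
The cores do not change, so the same sets are envied before and after the update. The new gap of $\ell$ is $-\infty$, and no other gap increases. The first two coordinates of $\Phi$ are unchanged. Every good that was in an unenvied bundle is still in one, and now $f$ is as well. Hence the third coordinate increases.
\end{proof}

\subsubsection*{Rule $\U_1$}

The second rule applies when an envied bundle can do without $r$ of its spare goods, in the sense that its smallest envied subset grows by less than $r$. The bundle may then lie on the cycle that these goods help to close.

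\begin{rulebox}{Rule $\U_1$}
Preconditions:
\begin{itemize}
\item $\sigma$ is admissible, and Rule $\U_0$ is not applicable.
\item There are an agent $j$ whose bundle is envied and a set $F$ of $r$ of her spare goods with
\[
\mu_\sigma(X_j\setminus F)\le\mu_\sigma(X_j)+r-1.
\]
\end{itemize}
\hrulefill

Process: rotate along a champion cycle of $H_\sigma(j,F)$.

\hrulefill

Guarantee: the update is valid.
\end{rulebox}

\begin{lemma}\label{u1}
Rule $\U_1$ is well defined and gives a valid update.
\end{lemma}
\begin{proof}
We first show that $H_\sigma(j,F)$ is saturated. Since $\mu_\sigma(X_j\setminus F)$ is finite, $j$ has an incoming regular edge. So does every $\ell\ne j$ whose bundle is envied. Now let $X_\ell$ be unenvied and let $f\in F$. As Rule $\U_0$ is not applicable, $X_\ell+f$ is envied. Thus $\mu_\sigma(X_\ell+f)<+\infty=\mu_\sigma(X_\ell)$, and $\ell$ has an incoming edge with label $f$. Since $r$ is sufficient, a champion cycle exists.

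By Lemma~\ref{rotation}(i), no core value decreases and the first coordinate of $\Phi$ increases. By parts (ii)--(iv) of that lemma, the new gap of each agent is bounded by her old gap, by $0$, or by $\mu_\sigma(X_j\setminus F)-\mu_\sigma(X_j)$. Each of these is at most $r-1$.
\end{proof}

\subsubsection*{Rule $\U_2$}

If Rule $\U_1$ is not applicable, then removing any $r$ spare goods from an envied bundle enlarges its smallest envied subset by at least $r$. The last rule uses this increase to pay for up to $r$ calls of the release process.

\begin{rulebox}{Rule $\U_2$}
Preconditions:
\begin{itemize}
\item $\sigma$ is admissible, and Rules $\U_0$ and $\U_1$ are not applicable.
\item There is an agent $j$ whose bundle is envied and has at least $3r-1$ spare goods.
\end{itemize}
\hrulefill

Process: run Algorithm~\ref{alg-release} on agent $j$ repeatedly, until at least $r$ goods in total have left her bundle.

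\hrulefill

Guarantee: the update is valid.
\end{rulebox}

The gap of $j$ may exceed $r-1$ between two calls. This does no harm, because Lemmas~\ref{release-defined} and~\ref{release} do not assume admissibility.

\begin{lemma}\label{u2}
Rule $\U_2$ is well defined and gives a valid update.
\end{lemma}
\begin{proof}
By Lemma~\ref{release}(i), each call adds one spare good to the core of $j$ and removes at least one spare good from her bundle. At the start of any call, at most $r-1$ goods have left the bundle, so at most $r-1$ calls have been made. At that moment $j$ still has at least
\[
(3r-1)-(r-1)-(r-1)=r+1
\]
spare goods, as Algorithm~\ref{alg-release} requires. The process therefore ends after $q$ calls, where $1\le q\le r$. Let $\sigma'=(X',C')$ be the final configuration. By Lemma~\ref{release}(ii), no core value has decreased.

\paragraph{Admissibility.} By Lemma~\ref{release}(iii), the gap of every agent $i\ne j$ stays at most $r-1$. For agent $j$, let $F$ consist of $r$ of the goods that left her bundle. These goods were spare in $\sigma$, and $X'_j\subseteq X_j\setminus F$. Hence
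\begin{align*}
\gap_{\sigma'}(j)&=|C_j|+q-\mu_{\sigma'}(X'_j)\\
&\le|C_j|+r-\mu_\sigma(X_j\setminus F) &&\text{$q\le r$ and Observation \ref{mono}}\\
&\le|C_j|+r-\big(\mu_\sigma(X_j)+r\big) &&\text{Rule $\U_1$ is not applicable to $\sigma$}\\
&=\gap_\sigma(j)\le r-1.
\end{align*}

\paragraph{Potential.} If some core value increased, then so did the first coordinate of $\Phi$. Otherwise the first coordinate is unchanged, and by Lemma~\ref{release}(ii), so are all cores other than that of $j$. The second coordinate then increases by $q\ge1$.
\end{proof}

\subsection{The Final Allocation}

\begin{theorem}\label{general-theorem}
Let the valuations be monotone and cancelable, let $r$ be sufficient, and let $(X^0,C^0)$ be an admissible configuration. Starting from $(X^0,C^0)$, Algorithm~\ref{alg-main} terminates with a complete allocation $X$ such that
\begin{itemize}
\item $X$ is $\EFkX$ for $k=4r-2$, and
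\item $v_i(X_i)\ge v_i(C^0_i)$ for every agent $i$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas~\ref{u0}, \ref{u1} and~\ref{u2}, all updates are valid. There are finitely many configurations and $\Phi$ increases with each update, so the algorithm terminates. Its last configuration $(X,C)$ is admissible. It is also light, since an envied bundle with at least $3r-1$ spare goods would make one of the three rules applicable. Lemma~\ref{terminal} gives the first claim. Core values never decrease, so $v_i(X_i)\ge v_i(C_i)\ge v_i(C^0_i)$.
\end{proof}

By Lemma~\ref{n-1} we may take $r=n-1$. Starting with empty cores, we obtain our main result.

\begin{theorem}\label{main}
Every instance with $n\ge2$ agents and monotone cancelable valuations has a complete $\EFkX$ allocation with $k=4n-6$. In particular, this holds for all additive valuations.
\end{theorem}

For additive valuations with integer values, $\Phi$ takes at most $(1+\sum_iv_i(M))(m+1)^2$ values. When $r=n-1$, each update takes polynomial time. Indeed, the smallest subset of a given set that agent $i$ envies is found by taking goods in decreasing order of $v_i$. To test Rule $\U_1$ for agent $j$, it suffices to try, for each $i$, the set $F$ of the $r$ spare goods of $j$ that $i$ values least. Champion cycles are found as in Lemma~\ref{n-1}. Thus the algorithm runs in pseudo-polynomial time.

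\section{Bounds Independent of the Number of Agents}\label{few}

Theorem~\ref{general-theorem} turns any sufficient parameter into an $\EFkX$ guarantee. In this section we give two parameters that can be much smaller than $n-1$.

\begin{lemma}\label{types}
If the agents have $t$ distinct valuations, then $r=t$ is sufficient.
\end{lemma}
\begin{proof}
Let $H$ be a saturated subgraph, and let $W$ be the set of leaders among its vertices. The tail of every edge is a leader, so $1\le|W|\le t$. Assign distinct goods of $F$ to the vertices of $W$. For each vertex of $W$, select in $H$ an incoming edge that is regular or carries the assigned label. All selected edges have their tails in $W$, so they contain a champion cycle.
\end{proof}

A good $g$ is \emph{relevant} to a valuation $v$ if $v(S+g)>v(S)$ for some set $S$. For an additive valuation this means $v(g)>0$. When each good is relevant to few valuations, we use the following notion.

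\begin{definition}[\cite{rainbow}]
The \emph{rainbow cycle number} $R(d)$ is the largest number of classes in a directed multipartite graph with the following properties. Each class is nonempty and has at most $d$ vertices. Each vertex has an in-neighbor in every other class. No directed cycle meets each class at most once.
\end{definition}

\begin{theorem}[Sivashankar \cite{siv}]\label{linear}
For every integer $d\ge1$, $R(d)<ed$, where $e$ is the base of the natural logarithm.
\end{theorem}

\begin{lemma}\label{rank}
If every good is relevant to at most $d\ge1$ of the distinct valuations in the instance, then $r=R(d)+1$ is sufficient.
\end{lemma}
\begin{proof}
Let $H$ be a saturated subgraph of $H_\sigma(j,F)$. If its regular edges contain a cycle, we are done. Otherwise, call a vertex a \emph{source} if it has no incoming regular edge in $H$. Every vertex $w$ of $H$ can be reached from some source $s(w)$ by a possibly empty path of regular edges. By saturation, every source has incoming edges with all labels in $F$.

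For $f\in F$, let $D_f$ be the set of tails of the edges of $H$ with label $f$. Its members are leaders, so they have distinct valuations. By Observation~\ref{contains}, $f$ is relevant to each of these valuations. Hence $1\le|D_f|\le d$.

We build a multipartite graph with one class $V_f=\{(f,s(w)):w\in D_f\}$ for each $f\in F$. Consider distinct goods $f,f'\in F$ and a vertex $(f',s')\in V_{f'}$. Since $s'$ is a source, $H$ has an edge $w\to s'$ with label $f$. We add the arc
\[
(f,s(w))\longrightarrow(f',s').
\]
Now every vertex has an in-neighbor in every other class, and there are $r>R(d)$ classes. So some directed cycle meets each class at most once.

The arc displayed above corresponds to a walk from $s(w)$ to $s'$ in $H$ with exactly one labeled edge, whose label is $f$. Concatenating the walks for the arcs of the cycle gives a closed walk in $H$ on which no label appears twice. Any simple cycle contained in this walk is a champion cycle.
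\end{proof}

\begin{theorem}\label{few-theorem}
Let the valuations be monotone and cancelable. For any number of agents and goods, a complete $\EFkX$ allocation exists with
\begin{itemize}
\item $k=4t-2$, if the agents have $t$ distinct valuations, and
\item $k=11d+1$, if every good is relevant to at most $d\ge1$ of the distinct valuations.
\end{itemize}
In particular, the second bound holds if every good is relevant to at most $d$ agents.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{general-theorem} with empty cores and the parameter from Lemma~\ref{types} or Lemma~\ref{rank}. In the second case, Theorem~\ref{linear} gives $4r-2=4R(d)+2<11d+2$.
\end{proof}

The second bound covers every hypergraph with edges of size at most $d$. It places no condition on the girth or on the number of parallel edges.

\section{Efficiency of $\EFkX$ Allocations}\label{efficiency}

Akrami, Rezvan and Seddighin \cite{ars} showed that, for every $k$, $\EFkX$ can be incompatible with Pareto efficiency. We show that it is compatible with a constant fraction of the optimal \emph{Nash welfare}, where the Nash welfare of $X$ is $(\prod_iv_i(X_i))^{1/n}$. In this section all valuations are additive.

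By Theorem~\ref{general-theorem}, it suffices to find an admissible configuration whose cores have high Nash welfare. We construct one from the following result. It is the guarantee that the algorithm of \cite{bkv} provides on rounded instances, called there an integral market equilibrium that is $3\varepsilon$-approximately price envy-free up to one good. We write $p(S)=\sum_{g\in S}p(g)$.

\begin{theorem}[Barman, Krishnamurthy and Vaish \cite{bkv}]\label{market}
Let $m\ge n$, let $\varepsilon>0$ be sufficiently small, and suppose that every value $v_i(g)$ is an integer power of $1+\varepsilon$. There are a complete allocation $X$, prices $p(g)>0$ and numbers $\alpha_i>0$ such that
\begin{enumerate}[(a)]
\item $v_i(g)\le\alpha_i\,p(g)$ for all $i$ and $g$, with equality if $g\in X_i$, and
\item for all $i$ and $\ell$ with $X_\ell\ne\emptyset$, some $g\in X_\ell$ satisfies $p(X_\ell-g)\le(1+3\varepsilon)\,p(X_i)$.
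\end{enumerate}
\end{theorem}

\begin{lemma}\label{start}
Every additive instance has a configuration $(X,C)$ in which all gaps are at most $0$ and
\[
\prod_{i\in N}v_i(Y_i)\le2^n\prod_{i\in N}v_i(C_i)\qquad\text{for every allocation $Y$.}
\]
\end{lemma}
\begin{proof}
If $m<n$, the left side is always zero and empty cores suffice. So let $m\ge n$.

We first treat an instance as in Theorem~\ref{market}. Dividing $v_i$ by $\alpha_i$ changes neither the envied sets nor ratios of Nash welfare, so we may assume that $\alpha_i=1$ for all $i$. No bundle is empty. Otherwise, (b) would force every bundle to have at most one good, contradicting $m\ge n$. Hence $\tau=\min_ip(X_i)$ is positive.

Order each $X_\ell$ by decreasing price, and let $g_\ell$ be its first good. Let $C_\ell$ be the shortest prefix of $X_\ell$ with price at least $\tau$. By (a), $v_\ell(C_\ell)=p(C_\ell)\ge\tau$ for all $\ell$. If $Z\subseteq X_\ell$ and $|Z|<|C_\ell|$, then for every agent $i$,
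\[
v_i(Z)\le p(Z)<\tau\le v_i(C_i).
\]
So all gaps are at most $0$.

Let $b_\ell=v_\ell(C_\ell)/\tau$. Then $b_\ell\ge1$ and $p(g_\ell)\le\tau b_\ell$. Given an allocation $Y$, let $I_i=\{\ell:g_\ell\in Y_i\}$, and let $\tau y_i$ be the total price of the goods in $Y_i\setminus\{g_1,\ldots,g_n\}$. The sets $I_i$ are disjoint, so $\sum_i|I_i|\le n$. By (b), $p(X_\ell-g_\ell)\le(1+3\varepsilon)\tau$ for every $\ell$, so $\sum_iy_i\le(1+3\varepsilon)n$. Since every $b_\ell$ is at least $1$,
\[
v_i(Y_i)\le p(Y_i)\le\tau\Big(y_i+\sum_{\ell\in I_i}b_\ell\Big)\le\tau\,\big(y_i+|I_i|\big)\prod_{\ell\in I_i}b_\ell .
\]
Multiplying over $i$ and applying the AM--GM inequality, we get
\begin{equation}\label{nash}
\prod_iv_i(Y_i)\le\prod_i\big(y_i+|I_i|\big)\cdot\prod_\ell\tau b_\ell\le(2+3\varepsilon)^n\prod_\ell v_\ell(C_\ell).
\end{equation}

Now consider an arbitrary additive instance. Replace each value $v_i(g)$ by the least integer power of $1+\varepsilon$ that is at least $\max\{v_i(g),\varepsilon\}$. The rounded values converge to the original ones as $\varepsilon\to0$. There are finitely many configurations, so the construction above yields the same configuration $(X,C)$ along some sequence $\varepsilon\to0$. The statement that all gaps are at most $0$ consists of the weak inequalities $v_i(Z)\le v_i(C_i)$ for all $i$, $\ell$ and $Z\subseteq X_\ell$ with $|Z|<|C_\ell|$. These inequalities and \eqref{nash} pass to the limit.
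\end{proof}

The configuration of Lemma~\ref{start} is admissible for every $r\ge1$. Using it as the starting point in Theorem~\ref{general-theorem} gives our last result.

\begin{theorem}
Every additive instance with $n\ge2$ agents has a complete $\EFkX$ allocation with $k=4n-6$ whose Nash welfare is at least half of the optimum. The same holds with either value of $k$ from Theorem~\ref{few-theorem}, under the corresponding assumption.
\end{theorem}

\end{document}
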